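\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

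\begin{document}
\title[Distinguished curves and the Nevanlinna--Pick problem]{Distinguished curves and the Nevanlinna--Pick problem on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Pick interpolation theorem on the polydisk $\bD^d$ which is accurate to a factor $1+\eps$ and uniform in the position of the nodes. Given $N$ nodes, we construct a nonsingular distinguished curve through them, and on that curve a product grid with $O(Nd^3\eps^{-3})$ points per side. If a Pick problem is solvable on the curve, then a single Szeg\H o Pick matrix on the grid can be made positive semi-definite. If this matrix can be made positive semi-definite, then the data divided by $1+\eps$ are interpolated on the whole polydisk by a rational inner function of degree $O(Nd^3\eps^{-3})$ in each variable. Linear growth in $N$ is optimal, and the factor $1+\eps$ cannot be removed from the matrix criterion. We obtain a corresponding theorem on the symmetrized polydisk, and a von Neumann inequality on distinguished curves. The main tool is an analogue of the de la Vall\'ee Poussin means for an arbitrary finite Blaschke product, with norm close to one and rank proportional to the degree.
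\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda_1,\dots,\lambda_N$ be distinct points of a bounded domain $\Omega$, and let $w_1,\dots,w_N$ be complex numbers. The Pick problem with these data is \emph{solvable} if there is a holomorphic function $f$ on $\Omega$ with
\[
\sup_\Omega|f|\le1\quad\text{and}\quad f(\lambda_j)=w_j\quad\text{for }j=1,\dots,N.
\]
It is \emph{extremal} if it is solvable but has no solution of norm less than one. On the unit disk $\bD$, Pick's theorem \cite{Pick} decides solvability by the positivity of one matrix built from the Szeg\H o kernel, and it supplies a solution that is a Blaschke product of degree at most $N$. Neither the size of the matrix nor the bound on the degree depends on where the nodes lie.

Much of this survives in two variables. On the bidisk there is a finite-dimensional criterion, and solvable problems have rational inner solutions \cite{Agler,AM99}. Agler and McCarthy \cite{AM05} found that extremal problems are governed by distinguished varieties. For the symmetrized bidisk, interpolation criteria were given in \cite{AY,BS}. Das, Kumar and Sau \cite{DKS} then proved that solvable problems on that domain have rational inner solutions, and that the solutions of a minimal extremal problem agree on a distinguished variety through the nodes. Their paper is the starting point of this one.

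These two-variable results are tied to And\^o's inequality, which fails in three variables \cite{Var}. On $\bD^d$ with $d\ge3$, the three-point problem was solved by Kosi\'nski \cite{Kos}. The general criteria of \cite{CLW,Ham,DS} involve infinite-dimensional families of test objects. Knese's survey \cite[\S3]{Kn} records that no reduction of the problem to a finite-dimensional search is known, and asks whether rational inner solutions exist. A problem with a solution of norm less than one does have a rational inner solution, by the method of Pfister and Rudin \cite{Pf}, \cite[Theorem 5.5.1]{Ru}. That method passes through polynomial approximation, however, and the degree it gives is unbounded even for two nodes (Example \ref{E:poly}).

We show that the matrix criterion, the degree bound and the distinguished curve all persist in every dimension, once an arbitrarily small loss in the norm is allowed.

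\begin{definition}
A \emph{distinguished curve} in $\Omega$ is a non-empty intersection of $\Omega$ with an algebraic curve, whose closure meets $\partial\Omega$ only in the distinguished boundary. A rational function, holomorphic in $\Omega$, is \emph{inner} if it is unimodular almost everywhere on the distinguished boundary.
\end{definition}

Our main result is the following. The letter $C$ always denotes an absolute constant.

\begin{thm}\label{T:main}
Let $\lambda_1,\dots,\lambda_N$ be distinct points of $\bD^d$, let $0<\eps\le1$, and put $n=CN(d/\eps)^3$. There are Blaschke products $\beta_1,\dots,\beta_d$, with simple zeros and of degree at most $n$, such that
\begin{equation}\label{V}
V=\{z\in\bD^d:\beta_1(z_1)=\dots=\beta_d(z_d)\}
\end{equation}
is a connected nonsingular distinguished curve, and the grid
\[
Z=\beta_1^{-1}(0)\times\dots\times\beta_d^{-1}(0)\subset V
\]
contains the nodes. For any $w_1,\dots,w_N\in\bC$, each of the following statements implies the next.
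\begin{enumerate}
\item[(i)] The Pick problem $\lambda_j\mapsto w_j$ is solvable on $\bD^d$.
\item[(ii)] There is a holomorphic function $f$ on $V$ with $|f|\le1$ and $f(\lambda_j)=w_j$ for all $j$.
\item[(iii)] There is a function $v:Z\to\bC$ with $v(\lambda_j)=w_j$ for all $j$, such that
\[
\left[\frac{1-v(\zeta)\overline{v(\zeta')}}{\prod_{i=1}^d(1-\zeta_i\overline{\zeta_i'})}\right]_{\zeta,\zeta'\in Z}
\]
is positive semi-definite.
\item[(iv)] There is a rational inner function $\phi$ on $\bD^d$, of degree at most $n$ in each variable, with $\phi(\lambda_j)=w_j/(1+\eps)$ for all $j$.
\end{enumerate}
\end{thm}

Condition (iii) says that a matrix depending linearly on $v$ is a contraction. It is therefore a semidefinite feasibility problem, and its size is bounded in terms of $N$, $d$ and $\eps$ alone. By normal families, a problem is solvable if and only if it passes this test for every $\eps$. Rescaling the data gives the following counterparts of the two theorems of \cite{DKS} mentioned above.

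\begin{corollary}\label{C:main}
If an $N$-point problem on $\bD^d$ has a solution of norm at most $1-\eps$, then it has a rational inner solution of degree at most $CN(d/\eps)^3$ in each variable. If it is extremal, then every holomorphic function on $V$ that interpolates the data has supremum at least $1/(1+\eps)$.
\end{corollary}

For $d\ge3$ we know of no earlier degree bound that is independent of the nodes. The linear growth in $N$ is best possible (Example \ref{E:lin}). The theorem does not settle the case $\eps=0$. In particular, it does not decide whether an extremal problem has a rational inner solution. For the matrix criterion, some loss is unavoidable, whatever grid is used (Example \ref{E:eps}).

Let $\pi:\bC^d\to\bC^d$ be the map whose components are the elementary symmetric polynomials. The \emph{symmetrized polydisk} is $\bG_d=\pi(\bD^d)$, and its distinguished boundary is $\pi(\bT^d)$.

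\begin{thm}\label{T:sym}
Let $\lambda_1,\dots,\lambda_N$ be distinct points of $\bG_d$ and let $0<\eps\le1$. There is an irreducible distinguished curve $W\subset\bG_d$ through the nodes with the following property. Whenever data $w_j$ are interpolated by a holomorphic function of modulus at most one on $W$, the data $w_j/(1+\eps)$ are interpolated on $\bG_d$ by a rational inner function of total degree at most $CNd^4\eps^{-3}$.
\end{thm}

Section \ref{S:proofs} also contains a version for data in a Banach space, and an extension to $d$ variables, up to $1+\eps$, of the Agler--McCarthy form of And\^o's inequality.

All these results come from a theorem in one variable. For a finite Blaschke product $\Theta$, let $\cR(\Theta)$ be the space of rational functions whose poles on the Riemann sphere, counted with multiplicity, are among those of $\Theta$.

\begin{thm}\label{T:one}
Let $B$ be a Blaschke product of degree $N\ge1$, and let $0<\eps\le1$. There are Blaschke products $\Theta$ and $\beta$ of degree at most $CN\eps^{-3}$, with $B$ dividing $\beta$, and a linear operator $T:H^\infty(\bD)\to\cR(\Theta)$, such that for all $f\in H^\infty(\bD)$
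\begin{enumerate}
\item[(a)] $\|Tf\|_\infty\le(1+\eps)\|f\|_\infty$;
\item[(b)] $Tf-f\in BH^\infty$;
\item[(c)] $T(\beta f)=0$.
\end{enumerate}
If $B$ has simple zeros, then $\beta$ can be chosen with simple zeros.
\end{thm}

For $B=z^N$, a de la Vall\'ee Poussin mean does this. For general $B$, a suitable interpolant of each individual $f$ is given by Pick's theorem, but it does not depend linearly on $f$. Linearity is what allows us to work in one variable at a time. The usual linear interpolant, the projection onto $H^2\ominus BH^2$ used for instance in \cite{BZ}, is not uniformly bounded on $H^\infty$.

The proof of Theorem \ref{T:one} uses several classical ideas. Working around the sublevel sets of $B$ goes back to Carleson \cite{Car}. Building a holomorphic function from a smooth one with small $\dbar$-derivative is the method of pseudoanalytic extension; see Dyn'kin \cite{Dyn}. We solve the $\dbar$-equation by a rational variant of Jones's formula \cite{Jo}; for related variants see \cite{VGK,Vin}. The passage to several variables uses Sarason's theorem \cite{Sar}, Clark's orthogonal bases \cite{Cl}, and the Pfister--Rudin formula for inner functions.

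\section{Sublevel sets of finite Blaschke products}\label{S:geom}
Theorem \ref{T:one} is conformally invariant, and in this section and the next we work on the upper half-plane $\bH$. We write $z=x+iy$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. For $a\in\bH$ put $b_a(z)=(z-a)/(z-\bar a)$. Then
\begin{equation}\label{bfac}
1-|b_a(z)|^2=\frac{4\im z\,\im a}{|z-\bar a|^2}\qquad(z\ne\bar a).
\end{equation}
Fix a Blaschke product $B$ of degree $N$, and set
\[
0<\eps\le\tfrac1{100},\qquad\delta=\eps^{3/2},\qquad E=\{z\in\bH:|B(z)|\le\tfrac12\}.
\]
The aim of this section is to surround $E$ by a region made of $O(N/\eps)$ simple pieces.

\begin{lemma}\label{L:net}
There is a non-empty set $A\subset\bH$ with $\#A\lesssim N$ such that for each $z\in E$ some $a\in A$ satisfies
\begin{equation}\label{net}
|z-a|<2\im a\quad\text{and}\quad|z-\bar a|<6\im z.
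\end{equation}
\end{lemma}
\begin{proof}
Let $A\subset E$ have mutual distances at least $1/2$ in the pseudo-hyperbolic metric $|b_a(z)|$. The disks $\{|b_a|<1/4\}$, $a\in A$, are disjoint and have equal measure for $y^{-2}dx\,dy$. On them $|B|\le2/3$, by the Schwarz--Pick lemma. The function $u=\min(1,\log|B|^{-1})$ vanishes on $\bR$. Hardy's inequality in $y$, and the fact that $B$ is $N$-to-one, give
\[
\#A\lesssim\int_\bH\frac{u^2}{y^2}\,dx\,dy\le4\int_{e^{-1}<|B|<1}\Big|\frac{B'}B\Big|^2dx\,dy=8\pi N.
\]
Take $A$ maximal. Then each $z\in E$ has some $a\in A$ with $|z-a|<\frac12|z-\bar a|$. As $|z-\bar a|\le|z-a|+2\im a$, the first inequality in \eqref{net} follows. By \eqref{bfac}, $\frac34|z-\bar a|^2<4y\im a\le4y|z-\bar a|$, which gives the second.
\end{proof}

Let $\bar A$ be the complex conjugate of $A$, and put
\[
\Sigma=A\cup\bar A,\qquad D(z)=\dist(z,\bar A).
\]
The function $D$ is $1$-Lipschitz, $D(z)>y$ for $y\ge0$, and $D(z)<6y$ on $E$. Different parts of $E$ may be arbitrarily far apart in the hyperbolic metric. The next definition isolates the empty stretches between them.

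\begin{definition}
For a non-empty set $P\subset\Sigma$ invariant under conjugation, let $r_P=\diam P$ and $R_P=\dist(P,\Sigma\setminus P)$, with $R_\Sigma=\infty$. We call $P$ a \emph{cluster} if $R_P\ge100r_P$. For each cluster we fix the real part $x_P$ of one of its points. The \emph{gap} of $P$ is the annulus
\[
G_P=\{z\in\bC:4r_P<|z-x_P|<R_P/8\}.
\]
\end{definition}

\begin{lemma}\label{L:gap}
\begin{enumerate}
\item The number of clusters is $\lesssim N$.
\item The gaps are pairwise disjoint and do not meet $E$. On $G_P$ we have $\frac34|z-x_P|\le D(z)\le\frac54|z-x_P|$.
\item $\int_{\bH\setminus\bigcup G_P}D^{-2}\,dx\,dy\lesssim N$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of (1)]
If clusters $P$ and $P'$ meet and $r_P\le r_{P'}$, then every point of $P$ is at distance less than $R_{P'}$ from $P'$, so $P\subset P'$. Any two clusters are thus nested or disjoint, and there are at most $2\#\Sigma$ of them.

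\smallskip\noindent\emph{Proof of (2).} Every point of $P$ is within $r_P$ of $x_P$. For $z\in G_P$ and $t=|z-x_P|$ we therefore have
\[
\tfrac34t\le|z-p|\le\tfrac54t\quad(p\in P),\qquad|z-q|\ge R_P-r_P-t>6t\quad(q\in\Sigma\setminus P).
\]
This gives the estimate for $D$. It also shows that $P=\{p\in\Sigma:|z-p|\le2\dist(z,\Sigma)\}$, so $z$ lies in only one gap. Suppose that $z\in E$, and take $a$ as in \eqref{net}. Then $|z-\bar a|<6t$, so $a,\bar a\in P$. Hence $|z-a|<2\im a\le r_P<t/4$, a contradiction.

\smallskip\noindent\emph{Proof of (3).} Let $z\in\bH$ lie in no gap. Put $t=D(z)$ and $P=\{p\in\Sigma:|p-z|\le20t\}$. We claim that $\diam P\ge t/20$. Suppose not, and choose $a\in A$ with $|z-\bar a|=t$. Both $a$ and $\bar a$ lie in $P$. Each $p\in P$ is within $t/20$ of $a$, so $\bar p$ is within $t/20$ of $\bar a$, and $\bar p\in P$. Also $R_P\ge18t$, so $P$ is a cluster. Since $|x_P-\bar a|<t/20$, we find $z\in G_P$. This proves the claim.

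We now use the farthest-point ordering familiar from clustering theory \cite{Go}. List $\Sigma$ as $p_1,p_2,\dots$, where each $p_j$ with $j\ge2$ maximizes the distance $\ell_j$ to $\{p_1,\dots,p_{j-1}\}$, and put $\ell_1=\infty$. The $\ell_j$ are non-increasing. Let $J$ be the last index with $\ell_J\ge t/60$. Every point of $\Sigma$ is at distance less than $t/60$ from $\{p_1,\dots,p_J\}$. By the claim, there are therefore $i<j\le J$ with $p_i$ and $p_j$ both within $21t$ of $z$. Thus $t/60\le\ell_j\le|p_i-p_j|\le42t$, and $z$ belongs to
\[
\{z:|z-p_j|\le1260\,\ell_j,\ D(z)\ge\ell_j/42\}.
\]
The integral of $D^{-2}$ over each of these $\#\Sigma-1$ sets is $\lesssim1$.
\end{proof}

We measure depth inside a gap by
\[
\tau(z)=\min\Big\{\log\frac{|z-x_P|}{4r_P},\ \log\frac{R_P}{8|z-x_P|}\Big\}\qquad(z\in G_P),
\]
and set $\tau=0$ outside the gaps. This function is Lipschitz. It tends to infinity with $|z|$, because $\Sigma$ is a cluster. The part of a gap where $\tau\le2/\eps$ is covered by two annuli with ratio of radii at most $e^{2/\eps}$. So Lemma \ref{L:gap} gives
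\begin{equation}\label{tau}
|\nabla\tau|\le\frac2D\quad\text{a.e.},\qquad\int_{\bH\cap\{\tau\le2/\eps\}}\frac{dx\,dy}{D^2}\lesssim\frac N\eps.
\end{equation}

Next we enlarge the half-plane slightly and single out a layer along its boundary:
\[
\Omega_0=\{z:y\ge-\delta D(x)/2\},\qquad L=\{z\in\Omega_0:y\le D(x)/8\}.
\]
On $L$ we have $D(z)\asymp D(x)$ and $D(z)\ge\frac78D(x)\ge7y$, so $L\cap E=\emptyset$. On $\Omega_0\setminus L$ we have $y\le D(z)\le9y$. Throughout $\Omega_0$ we have $|y|\le D(z)$. Put
\[
K=\{z\in\Omega_0:\tau(z)\le1/\eps\},\qquad K'=K\cap\Big(L\cup\bigcup_PG_P\Big),\qquad K''=K\setminus L.
\]
The set $K=K'\cup K''$ is compact. As $K'$ misses $E$, and $|B|\ge1$ in the closed lower half-plane,
\begin{equation}\label{Blow}
|B|\ge\tfrac12\quad\text{on }K'.
\end{equation}

\begin{lemma}\label{L:cover}
Each of $K'$ and $K''$ can be partitioned into $\lesssim N/\eps$ Borel sets $U_k$, with associated points $\omega_k=x_k+iy_k\in\bH$, so that $y_1\le y_2\le\cdots$ and
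\begin{equation}\label{piece}
|\zeta-x_k|\lesssim y_k,\qquad D(\zeta)\asymp y_k\qquad(\zeta\in U_k).
\end{equation}
For $K'$ we may require in addition that $y_k=D(x_k)$ and that the real intervals $\{t:|t-x_k|\le y_k/10\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $X=\{z:y\ge0,\ \tau(z)\le1/\eps+1\}$. For $z\in X$ let $\Delta(z)$ be the closed disk with centre $z$ and radius $D(z)/10$. On $\Delta(z)$ we have $D\asymp D(z)$ and $\tau\le2/\eps$, and at least half of $\Delta(z)$ lies in $\bH$. By \eqref{tau}, any collection of points of $X$ with disjoint disks has $\lesssim N/\eps$ members.

Choose a maximal such collection $(z_k)$ in $X\cap\bR$ to treat $K'$, and a maximal one in $X$ to treat $K''$. In both cases put $\omega_k=\re z_k+iD(z_k)$, and order the points by height. By maximality, each $z$ in $X\cap\bR$, respectively in $X$, has $\Delta(z)\cap\Delta(z_k)\ne\emptyset$ for some $k$. Then $D(z)\asymp y_k$ and $|z-x_k|\lesssim y_k$. This settles $K''$, which is contained in $X$.

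For $\zeta\in K'$ it remains to find $z\in X\cap\bR$ with $|z-\zeta|\lesssim D(\zeta)\asymp D(z)$. If $\zeta\in L$, take $z=\re\zeta$, which lies in $X$ by \eqref{tau}. If $\zeta\in G_P$, take $z=x_P+|\zeta-x_P|$.
\end{proof}

\section{Rational interpolation operators -- proof of Theorem \ref{T:one}}
Lemma \ref{L:cover} provides two families $(U_k,\omega_k)$, which we call the $K'$-family and the $K''$-family. Let $\Xi$ be the product of the factors $b_{\omega_k}$ over both families, so that $\deg\Xi\lesssim N/\eps$. Within each family define
\[
h_k(z)=\frac{iy_k}{z-\bar\omega_k},\qquad\Pi_k=\prod_{j<k}\big(1-\tfrac12h_j\big).
\]
The products $\Pi_k$ replace the exponential weights in Jones's formula. They have the advantage of a common denominator of small degree.

\begin{lemma}\label{L:weights}
In each family, $|h_k|\gtrsim1$ on $U_k$ and
\begin{equation}\label{tele}
\sum_k|h_k(x)|^2|\Pi_k(x)|\le3\qquad(x\in\bR).
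\end{equation}
In the $K'$-family, $|\Pi_k|\gtrsim1$ on $U_k$. In the $K''$-family, $|\Pi_k|\ge|\Xi|^{C}$ on $U_k$.
\end{lemma}
\begin{proof}
The bound for $h_k$ follows from \eqref{piece}. We have
\[
\re h_j(z)=\frac{y_j(\im z+y_j)}{|z-\bar\omega_j|^2}.
\]
On $\bR$ this equals $|h_j|^2$, so there $|1-\frac12h_j|^2=1-\frac34|h_j|^2$. Hence $\frac38|h_k|^2|\Pi_k|\le|\Pi_k|-|\Pi_{k+1}|$, and \eqref{tele} follows by summation.

Let $\zeta\in U_k$ and $j<k$. We first check that $|\zeta-\bar\omega_j|\ge\frac9{10}y_j$. This is clear if $\im\zeta\ge0$ or $|\re\zeta-x_j|\ge y_j$. Otherwise we are in the $K'$-family and $D(\re\zeta)\le2y_j$, so $\im\zeta\ge-\delta y_j$, and the inequality holds again. It follows that $|1-\frac12h_j(\zeta)|\ge\frac49$. Since also $|1-\frac12h_j|^2\ge1-\re h_j$, and $\im\zeta+y_j\lesssim y_k$, we get
\begin{equation}\label{logPi}
\log\frac1{|\Pi_k(\zeta)|}\lesssim\sum_{j<k}\big(\re h_j(\zeta)\big)_+\lesssim\sum_{j<k}\frac{y_jy_k}{|\zeta-\bar\omega_j|^2}.
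\end{equation}

In the $K'$-family,
\[
y_k\lesssim D(\zeta)\le D(x_j)+|\zeta-x_j|\le2y_j+|\zeta-\bar\omega_j|\lesssim|\zeta-\bar\omega_j|.
\]
Together with \eqref{piece}, this gives $y_k+|x_j-x_k|\lesssim|\zeta-\bar\omega_j|$. The intervals in Lemma \ref{L:cover} are disjoint and $y_j\le y_k$, so the last sum in \eqref{logPi} is
\[
\lesssim\int_\bR\frac{y_k\,dt}{(y_k+|t-x_k|)^2}=2.
\]
In the $K''$-family, $\im\zeta\asymp y_k$. By \eqref{bfac}, the $j$-th term of that sum is $\lesssim1-|b_{\omega_j}(\zeta)|^2\le2\log|b_{\omega_j}(\zeta)|^{-1}$. The sum is therefore $\lesssim\log|\Xi(\zeta)|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
It is enough to treat $\eps\le1/100$ and to obtain (a) with $1+C\eps$ in place of $1+\eps$. The plan is to push $f$ slightly across the real axis, cut it off slowly in the gaps and quickly below the axis, and then correct the result to a rational function.

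\smallskip\noindent\emph{Step 1: a deformation and two cut-off functions.} Define
\[
\psi(z)=z+i\delta\big(D(x)-8y\big)_+\qquad(z\in\Omega_0).
\]
This map is the identity off $L$. On $L$ its imaginary part is $(1-8\delta)y+\delta D(x)\ge\frac13(|y|+\delta D(x))$. Thus, on $\Omega_0$,
\begin{equation}\label{psi}
\im\psi\gtrsim|y|+\delta D,\qquad|\psi(z)-z|\lesssim D,\qquad|\partial\psi|\lesssim1,\qquad|\dbar\psi|\lesssim\delta,
\end{equation}
where $D=D(z)$ and the last two bounds hold almost everywhere. Put
\[
\chi=(1-\eps\tau)_+,\qquad\chi_0(z)=\min\Big\{1,\Big(2+\frac{4y}{\delta D(x)}\Big)_+\Big\}.
\]
The product $\chi\chi_0$ vanishes outside $K$. The gradient of $\chi$ is $\lesssim\eps/D$ and vanishes a.e.\ outside the gaps. The gradient of $\chi_0$ is $\lesssim1/(\delta D)$ and vanishes outside the strip
\[
L_0=\{z:-\delta D(x)/2\le y\le-\delta D(x)/4\}\subset L.
\]

\smallskip\noindent\emph{Step 2: the Blaschke products.} By \eqref{bfac}, \eqref{piece} and \eqref{psi}, there is an absolute $c>0$ such that $|b_{\omega_k}\circ\psi|\le1-c\delta$ on $U_k$ in both families, and $|b_{\omega_k}|\ge1+c\delta$ on $U_k\cap L_0$. In view of Lemma \ref{L:weights}, we can choose an integer $m\lesssim\delta^{-1}\log\delta^{-1}\lesssim\eps^{-2}$ such that
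\begin{equation}\label{deep}
|b_{\omega_k}|^m\ge\delta^{-2}\quad\text{on }U_k\cap L_0,
\end{equation}
and such that $|\Xi\circ\psi|^m\le\delta$ on $K$ and $|\Xi|^m\le\delta|\Pi_k|$ on each $U_k$ of the $K''$-family. The set $\psi(K)$ is compact in $\bH$, and $|\Pi_k|\ge2^{-k}$ on $\bH$. Moving the zeros of $\Xi^m$ slightly therefore gives a Blaschke product $\Xi_1$ of the same degree, with simple zeros distinct from those of $B$, such that
\begin{equation}\label{small}
|\Xi_1\circ\psi|\le2\delta\ \text{ on }K,\qquad|\Xi_1|\le2\delta|\Pi_k|\ \text{ on each $U_k$ of the $K''$-family}.
\end{equation}
Set $\beta=B\,\Xi_1$ and $\Theta=B\,\Xi^{m+1}$. Both have degree $\lesssim N\eps^{-3}$.

\smallskip\noindent\emph{Step 3: a compactly supported model of $f$.} Let $f\in H^\infty(\bH)$ with $\|f\|_\infty\le1$. Write $\cP$ for the Poisson integral and put
\[
g=f-\beta\,\cP[\bar\beta f].
\]
This function depends linearly on $f$, and it vanishes identically if $f\in\beta H^\infty$. The gradient estimate for bounded harmonic functions gives $|\nabla g|\lesssim1/y$ and $|\dbar g|\lesssim|\beta|/y$ on $\bH$. By \eqref{small}, $|g\circ\psi|\le1+2\delta$ on $K$.

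Let $\varphi=\chi\chi_0\cdot(g\circ\psi)$ on $\Omega_0$, and let $\varphi=0$ elsewhere. This is a Lipschitz function supported in $K$. We have $\dbar\varphi=\mu_1+\mu_2+\mu_3$, where
\begin{align*}
\mu_1&=\chi_0\,(g\circ\psi)\,\dbar\chi+\mathbf 1_L\,\chi\chi_0\,\dbar(g\circ\psi),\\
\mu_2&=\chi\,(g\circ\psi)\,\dbar\chi_0,\\
\mu_3&=\mathbf 1_{K''}\,\chi\,\dbar g.
\end{align*}
These terms vanish a.e.\ outside $K'$, $K'\cap L_0$ and $K''$ respectively. On $K\cap L$, the chain rule, \eqref{psi} and \eqref{small} give
\[
|\dbar(g\circ\psi)|\lesssim\frac{|\dbar\psi|+|\beta\circ\psi|}{\im\psi}\lesssim\frac\delta{|y|+\delta D}\le\frac{\eps}{|y|^{2/3}D^{1/3}}.
\]
Since $|y|\le D$, we conclude that
\begin{equation}\label{mus}
|\mu_1|\lesssim\frac\eps{|y|^{2/3}D^{1/3}},\qquad|\mu_2|\lesssim\frac1{\delta D},\qquad|\mu_3|\lesssim\frac{|B\,\Xi_1|}D.
\end{equation}

\smallskip\noindent\emph{Step 4: the correction.} Split $\dbar\varphi$ into finitely many pieces $\mu$, and attach a rational weight $W$ to each, as follows:
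\[
\begin{array}{lll}
\mu=\mathbf 1_{U_k}\mu_1,&W=B\,h_k\Pi_k,&\text{for the $K'$-family};\\[2pt]
\mu=\mathbf 1_{U_k}\mu_2,&W=B\,h_k\Pi_k\,b_{\omega_k}^m,&\text{for the $K'$-family};\\[2pt]
\mu=\mathbf 1_{U_k}\mu_3,&W=B\,h_k\Pi_k,&\text{for the $K''$-family}.
\end{array}
\]
Every $W$ lies in $\cR(\Theta)$, and $|W|=|h_k\Pi_k|$ on $\bR$. Put $\nu=\mu/W$. In the three cases we use \eqref{Blow}, then \eqref{Blow} with \eqref{deep}, and then \eqref{small}. Together with Lemma \ref{L:weights} and \eqref{mus}, they show that $\nu$ is bounded and that
\begin{equation}\label{nu}
|\nu(\zeta)|\lesssim\eps\,y_k^{-1/3}\,|\im\zeta|^{-2/3}\,\mathbf 1_{U_k}(\zeta).
\end{equation}
The Cauchy transform
\[
\cC\nu(z)=\frac1\pi\int\frac{\nu(\zeta)}{z-\zeta}\,d\mathrm{Area}(\zeta)
\]
is continuous, vanishes at infinity, and satisfies $\dbar\cC\nu=\nu$. Define
\[
Tf=\varphi-\sum W\,\cC\nu,
\]
the sum being over all the pieces. The sets $U_k$ and the weights do not depend on $f$. So this formula defines a linear operator on $H^\infty$, and (c) holds by Step 3.

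\smallskip\noindent\emph{Step 5: verification.} Let $q$ be the denominator of $\Theta$. Each $qW$ is a polynomial of degree at most $\deg q$. Thus $q\,Tf$ is continuous on $\bC$, is $O(|z|^{\deg q})$ at infinity, and has distributional $\dbar$-derivative $q\,\dbar\varphi-\sum q\mu=0$. It is therefore a polynomial of degree at most $\deg q$, and $Tf\in\cR(\Theta)$.

On $E$ we have $\chi=\chi_0=1$ and $\psi(z)=z$. Hence on $E$
\[
Tf-f=-B\Big(\Xi_1\,\cP[\bar\beta f]+\sum\frac WB\,\cC\nu\Big).
\]
The bracket is bounded, and $E$ is a neighbourhood of the zeros of $B$. This proves (b).

For (a), we claim that each piece satisfies $|\cC\nu(x)|\lesssim\eps|h_k(x)|$ for real $x$. By \eqref{piece}, $U_k$ lies in a disk $\{|\zeta-x_k|\le C_1y_k\}$ with $C_1\ge1$ absolute. If $|x-x_k|\le2C_1y_k$, then \eqref{nu} and polar coordinates about $x$ give
\[
|\cC\nu(x)|\lesssim\eps y_k^{-1/3}\int_0^{3C_1y_k}r^{-2/3}dr\int_0^{2\pi}|\sin\theta|^{-2/3}d\theta\lesssim\eps\lesssim\eps|h_k(x)|.
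\]
Otherwise $|x-\zeta|\gtrsim|x-\bar\omega_k|$ on $U_k$, and the claim follows from $\int|\nu|\lesssim\eps y_k$. Now \eqref{tele}, applied to both families, yields
\[
|Tf(x)|\le1+2\delta+C\eps\sum|h_k(x)|^2|\Pi_k(x)|\le1+C\eps\qquad(x\in\bR).
\]
The maximum principle gives (a).
\end{proof}

\section{Distinguished curves and model spaces}\label{S:curves}
We return to the disk. Let $\beta_1,\dots,\beta_d$ be non-constant finite Blaschke products, and define $V$ by \eqref{V}. For $z\in\overline{\bD}$ we have $|\beta_i(z)|=1$ if and only if $|z|=1$. So $V$ is a distinguished curve in $\bD^d$.

\begin{lemma}\label{L:smooth}
If each $\beta_i$ has simple zeros, then after multiplying the $\beta_i$ by suitable unimodular constants, $V$ is nonsingular and connected.
\end{lemma}
\begin{proof}
The set $Y_i$ of critical values of $\beta_i$ in $\bD$ is finite and does not contain $0$. Choose the constants so that the $Y_i$ are pairwise disjoint. At each point of $V$, at most one $\beta_i'(z_i)$ then vanishes. The implicit function theorem shows that $V$ is nonsingular.

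Let $Y=\bigcup Y_i$. The common value of the $\beta_i(z_i)$ presents the complement of a finite subset of $V$ as a covering of $\bD\setminus Y$. Its fibre is the product of the fibres of the $\beta_i$. The fundamental group of $\bD\setminus Y$ is generated by loops around single points of $Y$, and it acts transitively on the fibre of each $\beta_i$. A loop around a point of $Y_i$ acts trivially on the fibre of $\beta_j$ for $j\ne i$. Hence the loops around points of $Y_i$ act transitively on the $i$-th factor and fix the other factors. The action on the product is thus transitive, and $V$ is connected.
\end{proof}

Let $S_i$ be the compression of the shift to $\cK_i=H^2\ominus\beta_iH^2$. Put
\[
\cK=\cK_1\otimes\dots\otimes\cK_d\subset H^2(\bD^d),
\]
and let $\bfS$ be the $d$-tuple on $\cK$ whose $i$-th member acts as $S_i$ on the $i$-th factor. The joint spectrum of $\bfS$ is a finite subset of $\bD^d$. So $h(\bfS)$ is defined for each holomorphic $h$ on $\bD^d$, and it depends continuously on $h$ for locally uniform convergence. We use two classical facts:
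\begin{align}
\|f(S_i)\|&=\dist(f,\beta_iH^\infty)&&(f\in H^\infty),\label{sarason}\\
\|\xi\|^2&=\sum_{\beta_i(\zeta)=\alpha}\frac{|\xi(\zeta)|^2}{|\beta_i'(\zeta)|}&&(\xi\in\cK_i,\ \alpha\in\bT).\label{clark}
\end{align}
The first is due to Sarason \cite{Sar}, and the second to Clark \cite{Cl}.

\begin{lemma}\label{L:curve}
For every holomorphic function $h$ on $\bD^d$, we have $\|h(\bfS)\|\le\sup_V|h|$.
\end{lemma}
\begin{proof}
Let $\xi,\eta\in\cK$. There is $\eta^\#\in\cK$ that equals $\bar\eta\prod_i\bar z_i\beta_i(z_i)$ on $\bT^d$. All elements of $\cK$ are holomorphic near $\overline{\bD}^d$. For $t\in\bD$ put
\[
\Gamma(t)=\frac1{(2\pi i)^d}\int_{r\bT^d}\frac{h\,\xi\,\eta^\#}{\prod_i(\beta_i(z_i)-t)}\,dz_1\cdots dz_d,
\]
where $r<1$ is so large that $|\beta_i|>|t|$ on $r\le|z_i|\le1$ for all $i$. The integral does not depend on $r$, and $\Gamma$ is holomorphic in $\bD$. For a polynomial $h$, letting $r\to1$ shows that $\Gamma(0)=\langle h(\bfS)\xi,\eta\rangle$. The same then holds for all $h$ by approximation.

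If $|t|$ is close to $1$, then $t$ is not a critical value of any $\beta_i$. The residue theorem gives
\[
\Gamma(t)=\sum_{\beta_1(\zeta_1)=\dots=\beta_d(\zeta_d)=t}\frac{h(\zeta)\xi(\zeta)\eta^\#(\zeta)}{\prod_i\beta_i'(\zeta_i)},
\]
and all the points $\zeta$ in this sum lie on $V$. Let $t\to\alpha\in\bT$. The Cauchy--Schwarz inequality and the tensor product of the identities \eqref{clark} give
\[
\limsup_{t\to\alpha}|\Gamma(t)|\le\|\xi\|\,\|\eta\|\sup_V|h|.
\]
By the maximum principle, $|\Gamma(0)|$ obeys the same bound.
\end{proof}

Now let $B_1,\dots,B_d$ be Blaschke products of degree between $1$ and $N$, and let $0<\eps\le1$. Apply Theorem \ref{T:one} to each $B_i$, with $\eps/(3d)$ in place of $\eps$. We obtain $T_i$, $\Theta_i$ and $\beta_i$, with degrees $\lesssim N(d/\eps)^3$, and we form $V$ and $\bfS$ from these $\beta_i$. By (c), $T_if$ depends only on finitely many derivatives of $f$ at the zeros of $\beta_i$. So $T_i$ extends continuously to all holomorphic functions on $\bD$. Applying $T_i$ in the $i$-th variable for each $i$ defines a linear map $\bfT$ from the holomorphic functions on $\bD^d$ to
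\[
\cR=\cR(\Theta_1)\otimes\dots\otimes\cR(\Theta_d).
\]

\begin{proposition}\label{P:lift}
Let $h$ be holomorphic on $\bD^d$. Then:
\begin{enumerate}
\item $\|\bfT h\|_\infty\le e^{\eps/3}\|h(\bfS)\|$.
\item $(\bfT h)(X)=h(X)$ for each commuting tuple $X$ of matrices with spectra in $\bD$ such that $B_i(X_i)=0$ for all $i$. In particular, $\bfT h=h$ on $B_1^{-1}(0)\times\dots\times B_d^{-1}(0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $z\in\bD^d$. By (a), (c) and \eqref{sarason}, the rule $f(S_i)\mapsto(T_if)(z_i)$ is a well-defined linear functional of norm at most $1+\eps/(3d)$. By the Hahn--Banach theorem it has the form $\tr(\,\cdot\,Q_i)$, for an operator $Q_i$ on $\cK_i$ with trace norm at most $1+\eps/(3d)$. Then
\[
(\bfT h)(z)=\tr\big(h(\bfS)\,(Q_1\otimes\dots\otimes Q_d)\big).
\]
Indeed, this holds for monomials, and both sides are linear and continuous in $h$. This proves (1). By (b), $(T_if)(X_i)=f(X_i)$. So (2) also holds for monomials, and hence for all $h$.
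\end{proof}

\section{Distinguished curves and Pick problems -- proofs of Theorems \ref{T:main} and \ref{T:sym}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $B_i$ have a simple zero at each number that occurs as the $i$-th coordinate of a node, and no other zeros. Make the construction preceding Proposition \ref{P:lift}, choosing the $\beta_i$ with simple zeros. Multiplying $\beta_i$ by a unimodular constant does not affect Theorem \ref{T:one}. So by Lemma \ref{L:smooth} we may assume that $V$ is nonsingular and connected. The nodes lie in $Z$ because $B_i$ divides $\beta_i$.

The space $\cK$ is spanned by the Szeg\H o kernels $k_\zeta$, $\zeta\in Z$, and $h(\bfS)^*k_\zeta=\overline{h(\zeta)}k_\zeta$. Therefore the matrix in (iii), formed with $v=h|_Z$, is positive semi-definite if and only if $\|h(\bfS)\|\le1$.

(i)$\Rightarrow$(ii). Restrict a solution to $V$.

(ii)$\Rightarrow$(iii). By Cartan's extension theorem, $f$ is the restriction to $V$ of a holomorphic function $h$ on $\bD^d$, possibly unbounded. Lemma \ref{L:curve} gives $\|h(\bfS)\|\le1$. Take $v=h|_Z$.

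(iii)$\Rightarrow$(iv). Choose a polynomial $h$ with $h|_Z=v$, and put $F=\bfT h/(1+\eps)$. Since $e^{\eps/3}<1+\eps$, Proposition \ref{P:lift} gives
\[
F\in\cR,\qquad\|F\|_\infty<1,\qquad F(\lambda_j)=w_j/(1+\eps).
\]
Let $\theta(z)=\prod_i\Theta_i(z_i)$. If $\Theta_i$ has zeros $a_1,\dots,a_l$, then $\cR(\Theta_i)$ consists of the quotients $p(z)/\prod_j(1-\bar a_jz)$ with $\deg p\le l$. This space is preserved by the map $G\mapsto\Theta_i\bar G$ on $\bT$. Hence there is $F^*\in\cR$ with $F^*=\theta\bar F$ on $\bT^d$, and $\|F^*\|_\infty<1$. With $\gamma(z)=B_1(z_1)$, set
\begin{equation}\label{inner}
\phi=\frac{F+\gamma\theta}{1+\gamma F^*}.
\end{equation}
This function is holomorphic near $\overline{\bD}^d$. It is unimodular on $\bT^d$, because there $|F+\gamma\theta|=|1+\gamma\theta\bar F|$. It agrees with $F$ at the nodes, where $\gamma$ vanishes. Clearing denominators shows that its degree in $z_i$ is at most $\deg\Theta_i+N\lesssim N(d/\eps)^3$.
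\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
For the first statement, apply (i)$\Rightarrow$(iv) to the data $(1+\eps)w_j$. For the second, suppose that an interpolant on $V$ is bounded by some $t$ with $0<t<1/(1+\eps)$. Applying (ii)$\Rightarrow$(iv) to the data $w_j/t$ gives a solution $t(1+\eps)\phi$ of norm less than one. So the problem is not extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sym}]
At most $dN$ numbers occur as coordinates of points of $\pi^{-1}(\{\lambda_1,\dots,\lambda_N\})$. Let $B$ have simple zeros at exactly these numbers. Use $B_1=\dots=B_d=B$ in Section \ref{S:curves}, with the same $T$ and $\Theta$ in every variable. Take the $\beta_i$ to be unimodular multiples of a single $\beta$ with simple zeros, chosen as in Lemma \ref{L:smooth}. The grid $Z\subset V$ is then invariant under permutations of the coordinates, and it contains all preimages of the nodes. The map $\pi$ is finite and $\pi^{-1}(\bG_d)=\bD^d$. So $W=\pi(V)$ is an irreducible distinguished curve in $\bG_d$ through the nodes.

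Let $f$ be an interpolant on $W$ with $|f|\le1$. The function $v=f\circ\pi|_Z$ is symmetric. Applying the argument for (ii)$\Rightarrow$(iii) to $f\circ\pi$ on $V$ shows that its Pick matrix on $Z$ is positive semi-definite. Choose a symmetric polynomial $h$ with $h|_Z=v$. Then $F=\bfT h/(1+\eps)$ is symmetric, and so are $\theta$ and $F^*$.

Use \eqref{inner} with $\gamma(z)=\prod_iB(z_i)$. The resulting inner function is a quotient of symmetric polynomials of degree at most $l=\deg\Theta+dN\lesssim Nd^4\eps^{-3}$ in each variable, and its denominator has no zeros on $\overline{\bD}^d$. Each such polynomial is a polynomial of total degree at most $l$ in the components of $\pi$. So $\phi$ descends to the required function on $\bG_d$.
\end{proof}

The linearity of $\bfT$ gives the same degree bound for data in any Banach space. This covers matrix data of any size, measured in any norm.

\begin{corollary}
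Let $f$ be a bounded holomorphic map from $\bD^d$ to a Banach space, let $\lambda_1,\dots,\lambda_N\in\bD^d$, and let $0<\eps\le1$. There is a rational map $F$ with $F(\lambda_j)=f(\lambda_j)$ for all $j$ and $\|F\|_\infty\le(1+\eps)\|f\|_\infty$. It has degree at most $CN(d/\eps)^3$ in each variable, and a scalar denominator that depends only on the nodes and on $\eps$.
\end{corollary}
\begin{proof}
In the setting of the proof of Theorem \ref{T:main}, we have $\bfT h=\sum_{\zeta\in Z}h(\zeta)e_\zeta$ for fixed functions $e_\zeta\in\cR$. Put $F=\sum_\zeta f(\zeta)e_\zeta$. Apply Proposition \ref{P:lift} and Lemma \ref{L:curve} to $\ell\circ f$, for each linear functional $\ell$ of norm one.
\end{proof}

Agler and McCarthy \cite{AM05} proved that two commuting contractive matrices without unimodular eigenvalues satisfy von Neumann's inequality on a distinguished variety. Versions for special classes of tuples appear in \cite{BDHS,Pal}. Up to $1+\eps$, no hypothesis beyond von Neumann's inequality itself is needed.

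\begin{corollary}
Let $X=(X_1,\dots,X_d)$ be commuting $N\times N$ matrices with spectra in $\bD$, such that $\|p(X)\|\le\sup_{\bD^d}|p|$ for all polynomials $p$. For $0<\eps\le1$ there is a distinguished curve $V$ of the form \eqref{V}, with $\deg\beta_i\le CN(d/\eps)^3$, such that
\[
\|p(X)\|\le(1+\eps)\sup_V|p|\qquad\text{for all polynomials }p.
\]
The curve depends only on $\eps$ and on the characteristic polynomials of the $X_i$.
\end{corollary}
\begin{proof}
Let the zeros of $B_i$ be the eigenvalues of $X_i$, with algebraic multiplicity, so that $B_i(X_i)=0$. The function $\bfT p$ is holomorphic near $\overline{\bD}^d$, so the hypothesis applies to it. Proposition \ref{P:lift} and Lemma \ref{L:curve} give
\[
\|p(X)\|=\|(\bfT p)(X)\|\le\|\bfT p\|_\infty\le(1+\eps)\sup_V|p|.\qedhere
\]
\end{proof}

\section{Examples}
The examples below show which features of Theorem \ref{T:main} are necessary.

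\begin{example}\label{E:lin}
The degree must grow at least linearly with $N$. Place the nodes on the $z_1$-axis, with $w_1=\dots=w_{N-1}=0$ and with $w_N\ne0$ so small that there is a solution of norm at most $1/2$. The restriction of any rational solution to the axis has $N-1$ zeros and is not identically zero. Its degree in $z_1$ is therefore at least $N-1$.
\end{example}

\begin{example}\label{E:poly}
No uniform bound holds for polynomial solutions. Take nodes $(r,0,\dots,0)$ and $(s,0,\dots,0)$ with values $1/4$ and $-1/4$, where $0<r<s<1$ and $(s-r)/(1-rs)=4/5$. By Pick's theorem there is a solution of norm $1/2$. By Bernstein's inequality, a polynomial solution of norm at most one has degree at least $1/(2(s-r))$. This tends to infinity as $r\to1$.
\end{example}

\begin{example}\label{E:eps}
Both the auxiliary points and the factor $1+\eps$ are needed in the matrix criterion. Let $d\ge2$ and $0<r<1$, and consider the problem
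\[
(0,\dots,0)\mapsto0,\qquad(r,\dots,r)\mapsto w.
\]
By the Schwarz lemma it is solvable if and only if $|w|\le r$. The Szeg\H o Pick matrix on the two nodes alone is positive semi-definite if and only if $|w|^2\le1-(1-r^2)^d$. For small $r$, this overestimates the range of $w$ by a factor close to $\sqrt d$.

Now let $Z$ be any finite subset of $\bD^d$ containing the nodes, and let $f=(z_1+z_2)/2$. Since $|f|<1$ almost everywhere on $\bT^d$, multiplication $M_f$ by $f$ strictly decreases the norm of each non-zero element of $H^2(\bD^d)$. If $\eta=M_f^*\xi\ne0$, then $\|\eta\|^2=\langle f\eta,\xi\rangle<\|\eta\|\,\|\xi\|$. So $M_f^*$ has norm less than one on the finite-dimensional span of the kernels $k_\zeta$, $\zeta\in Z$. Hence $v=tf|_Z$ has a positive semi-definite Pick matrix on $Z$ for some $t>1$, although the problem with $w=tr$ is not solvable.
\end{example}

\end{document}
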